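\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\WCS}{WCS}

\begin{document}
\title[Mappings of asymptotically nonexpansive type]{Weak uniform normal structure and fixed points of mappings of asymptotically nonexpansive type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous self-mapping of asymptotically nonexpansive type of a nonempty weakly compact convex set has a fixed point if the underlying Banach space has weak uniform normal structure or, more generally, the generalized Gossez--Lami Dozo property. No asymptotic regularity is assumed. In particular, the locally uniform Opial condition is sufficient. The theorem extends to left reversible semigroups and to commuting families, whose common fixed points form a nonexpansive retract. We also characterize weak uniform normal structure by the existence of convergent orbits.
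\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonempty weakly compact convex subset of a Banach space $X$. A mapping $T:C\rightarrow C$ is called nonexpansive if it does not increase distances. Kirk \cite{Ki65} showed that such a mapping has a fixed point when $C$ has normal structure. Much work has gone into extending this theorem to mappings whose iterates are nonexpansive only in the limit. Following Goebel and Kirk \cite{GoKi}, we call $T$ asymptotically nonexpansive if $T^{n}$ is $k_{n}$-Lipschitz for each $n$, with $k_{n}\rightarrow 1$. A larger class was introduced in \cite{Ki74}. Put
\begin{equation*}
\varepsilon _{n}(x)=\sup_{y\in C}\left( \Vert T^{n}x-T^{n}y\Vert -\Vert x-y\Vert \right) \geq 0.
\end{equation*}
Then $T$ is of \emph{asymptotically nonexpansive type} if $\lim_{n}\varepsilon _{n}(x)=0$ for every $x\in C$.

A mapping of this type need not be continuous. For instance, let $C=[0,1]$, $T0=1$ and $Tx=x/2$ for $x>0$. Then $T^{n}\rightarrow 0$ uniformly, but $T$ has no fixed point. One therefore looks for a point $x$ with $T^{n}x\rightarrow x$. Such a point is fixed as soon as some iterate of $T$ is continuous at it.

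Several conditions stronger than normal structure are known to suffice. For asymptotically nonexpansive mappings these include uniform convexity \cite{GoKi}, the uniform Opial condition \cite{LiTaXu} and uniform normal structure \cite{KimXu}. For continuous mappings of asymptotically nonexpansive type, fixed points were obtained when the characteristic of convexity is less than one \cite{Ki74}, in nearly uniformly convex spaces \cite{Xu}, and in spaces with uniform normal structure \cite{LiSi}. Deng, Zhang and Cui \cite{DeZhCu} treated spaces whose characteristic of noncompact convexity, for the separation measure of noncompactness, is less than Bynum's coefficient $\WCS(X)$.

Each of these conditions implies weak uniform normal structure, that is, $\WCS(X)>1$. Lim and Xu \cite{LimXu} proved a fixed point theorem for asymptotically nonexpansive mappings in reflexive spaces with this property. They assumed in addition that $T$ is weakly asymptotically regular, i.e., $T^{n+1}x-T^{n}x\rightarrow 0$ weakly for every $x$ (see also \cite{LiSi}). For nonexpansive mappings this costs nothing, since $T$ can be replaced by $(I+T)/2$. No such reduction is available in the asymptotic setting. Radhakrishnan and Rajesh \cite{RaRa} assumed instead that the space is also uniformly convex in every direction. To the best of our knowledge, it has remained open whether weak uniform normal structure alone is sufficient, even for asymptotically nonexpansive mappings. The recent solution of the fixed point problem in reflexive spaces \cite{Op} concerns nonexpansive mappings and does not decide this question.

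Theorem \ref{main} gives an affirmative answer for mappings of asymptotically nonexpansive type. It needs only the generalized Gossez--Lami Dozo property, a nonuniform version of the inequality $\WCS(X)>1$. The main point is Lemma \ref{key}, which produces a subsequence of an orbit that stays at the full asymptotic distance from its own weak limit. As consequences we obtain fixed point theorems under the locally uniform Opial condition and in direct sums. Section 3 deals with left reversible semigroups, commuting families and nonexpansive retractions. It ends with a converse: the semigroup form of the result is stable under small changes of the norm only if $\WCS(X)>1$.

\section{Main result}

For a bounded sequence $(x_{n})$ in $X$, write
\begin{equation*}
D[(x_{n})]=\limsup_{m\rightarrow \infty }\limsup_{n\rightarrow \infty }\Vert x_{m}-x_{n}\Vert .
\end{equation*}
This number does not increase when we pass to a subsequence. The space $X$ has the \emph{generalized Gossez--Lami Dozo property} (GGLD), introduced by Jim\'{e}nez-Melado \cite{Ji}, if $D[(x_{n})]>1$ for every weakly null sequence with $\Vert x_{n}\Vert \rightarrow 1$. We use Bynum's coefficient \cite{By} in the standard equivalent form (see \cite{AyDoLo})
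\begin{equation*}
\WCS(X)=\inf \left\{ D[(x_{n})]:x_{n}\rightarrow 0\text{ weakly},\ \Vert x_{n}\Vert \rightarrow 1\right\} ,
\end{equation*}
where $\inf \emptyset =\infty $. Weak lower semicontinuity of the norm gives $\WCS(X)\geq 1$. Clearly, $\WCS(X)>1$ implies GGLD.

Throughout the paper, $C$ is a nonempty weakly compact convex subset of $X$. With a view to Section 3, we state the first lemma for an arbitrary filter. If $\mathcal{F}$ is a filter on a set $I$, we write $\limsup_{\mathcal{F}}a_{i}=\inf_{A\in \mathcal{F}}\sup_{i\in A}a_{i}$. The weak cluster points along $\mathcal{F}$ of a family $(x_{i})_{i\in I}$ in $C$ are its weak limits along ultrafilters containing $\mathcal{F}$.

The proof combines two classical devices. The first is the use of barycenters in the study of normal structure \cite{BrMi, Lim}. The second is Whitley's way of extracting a weakly convergent sequence \cite{Wh}.

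\begin{lemma}
\label{key}Let $(x_{i})_{i\in I}$ be a family in $C$, let $\mathcal{F}$ be a filter on $I$, and put $\rho (y)=\limsup_{\mathcal{F}}\Vert x_{i}-y\Vert $. Let $K\subset C$ be a convex set containing all weak cluster points of $(x_{i})$ along $\mathcal{F}$. Suppose that $\rho $ has a constant value $r$ on $K$ and that
\begin{equation}
\limsup_{\mathcal{F}}\rho (x_{i})\leq r.  \label{self}
\end{equation}
Then there is $z\in K$ with the following property. For every $y\in K$ there is a sequence $(i_{n})$ in $I$ such that $x_{i_{n}}\rightarrow z$ weakly,
\begin{equation*}
\lim_{n}\Vert x_{i_{n}}-z\Vert =\lim_{n}\Vert x_{i_{n}}-y\Vert =r\quad \text{and}\quad D[(x_{i_{n}})]\leq r.
\end{equation*}
In particular, $r=0$ if $X$ has GGLD.
\end{lemma}

\begin{proof}
For $A\in \mathcal{F}$, a finite set $Y=\{y_{1},\dots ,y_{k}\}\subset K$ and $\delta >0$, let
\begin{equation*}
E(A,Y,\delta )=\left\{ i\in A:\Vert x_{i}-y_{j}\Vert >r-\delta \text{ for }j=1,\dots ,k\right\} .
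\end{equation*}
We claim that this set is nonempty. Put $\eta =\delta /(2k)$ and $\bar{y}=\frac{1}{k}\sum_{j}y_{j}\in K$. Since $\rho (y_{j})=r$, there is $A^{\prime }\in \mathcal{F}$, $A^{\prime }\subset A$, such that $\Vert x_{i}-y_{j}\Vert <r+\eta $ for all $i\in A^{\prime }$ and all $j$. Since $\rho (\bar{y})=r$, some $i\in A^{\prime }$ satisfies $\Vert x_{i}-\bar{y}\Vert >r-\eta $. For this $i$ and every $j$,
\begin{align*}
\Vert x_{i}-y_{j}\Vert & \geq k\Vert x_{i}-\bar{y}\Vert -\sum_{l\neq j}\Vert x_{i}-y_{l}\Vert \\
& >k(r-\eta )-(k-1)(r+\eta )>r-\delta .
\end{align*}
This proves the claim.

The sets $E(A,Y,\delta )$ thus form a filter base. Let $p$ be an ultrafilter containing all of them. Then $p\supset \mathcal{F}$, so the limit of $\Vert x_{i}-y\Vert $ along $p$ is at most $\rho (y)$. Therefore
\begin{equation}
\lim_{i\rightarrow p}\Vert x_{i}-y\Vert =r\quad \text{for every }y\in K.  \label{const}
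\end{equation}
Let $z$ be the weak limit of $(x_{i})$ along $p$. By assumption $z\in K$, and hence (\ref{const}) applies to $z$ itself.

Fix $y\in K$ and write $u_{i}=x_{i}-z$. We choose inductively indices $i_{n}$ and finite sets $\emptyset =G_{0}\subset G_{1}\subset \cdots $ in the unit ball of $X^{\ast }$. At step $n$, take $i_{n}$ so that

\begin{enumerate}
\item[(a)] $\Vert x_{i_{n}}-z\Vert $ and $\Vert x_{i_{n}}-y\Vert $ differ from $r$ by less than $1/n$,

\item[(b)] $\rho (x_{i_{n}})<r+1/n$,

\item[(c)] $\Vert x_{i_{n}}-x_{i_{m}}\Vert <r+1/m$ for all $m<n$,

\item[(d)] $|f(u_{i_{n}})|<1/n$ for all $f\in G_{n-1}$.
\end{enumerate}

\noindent This is possible because each condition holds on a member of $p$. For (a) we use (\ref{const}), for (b) we use (\ref{self}), for (c) we use (b) at the earlier steps, and for (d) the definition of $z$. Then take $G_{n}\supset G_{n-1}$ such that $\Vert v\Vert \leq 2\max_{f\in G_{n}}|f(v)|$ for all $v$ in the span of $u_{i_{1}},\dots ,u_{i_{n}}$.

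Put $G=\bigcup_{n}G_{n}$. By continuity, $\Vert v\Vert \leq 2\sup_{f\in G}|f(v)|$ on the closed linear span of $(u_{i_{n}})$. Every weak cluster point of this sequence lies in that span. By (d) it is annihilated by $G$, so it equals $0$. As $C-z$ is weakly compact, $u_{i_{n}}\rightarrow 0$ weakly. The remaining properties follow from (a) and (c). If $r>0$, the sequence $(u_{i_{n}}/r)$ shows that $X$ fails GGLD.
\end{proof}

Let $T:C\rightarrow C$. A nonempty closed convex set $K\subset C$ has \emph{property $(\omega )$} if, for every $x\in K$, all weak cluster points of $(T^{n}x)$ belong to $K$. We do not require that $T(K)\subset K$. The set $C$ has property $(\omega )$. By weak compactness, so does the intersection of any chain of sets with this property. Hence, by Zorn's lemma, every set with property $(\omega )$ contains a minimal one. For $x,y\in C$, put
\begin{equation*}
\rho _{x}(y)=\limsup_{n\rightarrow \infty }\Vert T^{n}x-y\Vert .
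\end{equation*}
These minimal sets and the next lemma come from Xu \cite{Xu}. We recall the argument since it will be used again.

\begin{lemma}
\label{min}Let $T:C\rightarrow C$ be of asymptotically nonexpansive type and let $x\in C$. Then
\begin{equation}
\limsup_{m\rightarrow \infty }\rho _{x}(T^{m}y)\leq \rho _{x}(y)\quad \text{for every }y\in C,  \label{decr}
\end{equation}
and $\rho _{x}$ is constant on every minimal set with property $(\omega )$.
\end{lemma}

\begin{proof}
We have $\Vert T^{m+n}x-T^{m}y\Vert \leq \Vert T^{n}x-y\Vert +\varepsilon _{m}(y)$ for all $m,n$. Hence $\rho _{x}(T^{m}y)\leq \rho _{x}(y)+\varepsilon _{m}(y)$, which gives (\ref{decr}).

Let $K$ be a minimal set with property $(\omega )$ and let $y\in K$. The function $\rho _{x}$ is convex and continuous, hence weakly lower semicontinuous. The set
\begin{equation*}
K^{\prime }=\{w\in K:\rho _{x}(w)\leq \rho _{x}(y)\}
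\end{equation*}
is nonempty, closed and convex. If $w\in K^{\prime }$ and $v$ is a weak cluster point of $(T^{m}w)$, then $v\in K$, and (\ref{decr}) gives $\rho _{x}(v)\leq \rho _{x}(w)$. Thus $K^{\prime }$ has property $(\omega )$, and $K^{\prime }=K$. Since $y\in K$ was arbitrary, $\rho _{x}$ is constant on $K$.
\end{proof}

\begin{theorem}
\label{main}Let $C$ be a nonempty weakly compact convex subset of a Banach space with GGLD, and let $T:C\rightarrow C$ be of asymptotically nonexpansive type. Then every subset of $C$ with property $(\omega )$ contains a point $x$ such that $\Vert T^{n}x-x\Vert \rightarrow 0$. If $T^{N}$ is continuous at $x$ for some $N\geq 1$, then $Tx=x$.
\end{theorem}

\begin{proof}
Take a minimal set $K$ with property $(\omega )$ inside the given one, and fix $x\in K$. By Lemma \ref{min}, $\rho _{x}$ has a constant value $r$ on $K$, and
\begin{equation*}
\limsup_{m\rightarrow \infty }\rho _{x}(T^{m}x)\leq \rho _{x}(x)=r.
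\end{equation*}
All weak cluster points of $(T^{n}x)$ lie in $K$. We may therefore apply Lemma \ref{key} to this sequence and the filter of cofinite sets. It yields $\rho _{x}(x)=r=0$, that is, $T^{n}x\rightarrow x$ in norm.

If $T^{N}$ is continuous at $x$, then $T^{N}x=\lim_{n}T^{N+n}x=x$. Consequently $Tx=T^{kN+1}x$ for every $k$, and letting $k\rightarrow \infty $ we get $Tx=x$.
\end{proof}

We turn to applications. Besides continuous mappings, the theorem covers the pointwise asymptotically nonexpansive mappings of Kirk and Xu \cite{KirkXu}. These satisfy
\begin{equation*}
\Vert T^{n}x-T^{n}y\Vert \leq \alpha _{n}(x)\Vert x-y\Vert \qquad (x,y\in C),
\end{equation*}
where $\alpha _{n}(x)\rightarrow 1$ for every $x$. It is enough that the inequality holds for $n\geq N(x)$. Indeed, $\varepsilon _{n}(x)\rightarrow 0$ because $C$ is bounded, and $T^{N(x)}$ is continuous at $x$.

\begin{corollary}
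Let $C$ be a nonempty weakly compact convex subset of a Banach space with $\WCS(X)>1$. Then $T:C\rightarrow C$ has a fixed point if it is asymptotically nonexpansive, or pointwise asymptotically nonexpansive, or continuous and of asymptotically nonexpansive type.
\end{corollary}

The space $X$ satisfies Opial's condition if $\liminf_{n}\Vert x_{n}\Vert <\liminf_{n}\Vert x_{n}+x\Vert $ whenever $(x_{n})$ is weakly null and $x\neq 0$. It satisfies the locally uniform Opial condition \cite{LiTaXu} if, for every weakly null sequence with $\liminf_{n}\Vert x_{n}\Vert \geq 1$ and every $c>0$, there is $\delta >0$ such that
\begin{equation*}
\liminf_{n\rightarrow \infty }\Vert x_{n}+x\Vert \geq 1+\delta \quad \text{whenever }\Vert x\Vert \geq c.
\end{equation*}
The uniform Opial condition requires, in addition, that $\delta $ be independent of the sequence.

\begin{corollary}
Let $T:C\rightarrow C$ be of asymptotically nonexpansive type. If $X$ satisfies Opial's condition, then $T^{n}x\rightarrow x$ weakly for some $x\in C$. If $X$ satisfies the locally uniform Opial condition and $T$ is continuous, then $T$ has a fixed point.
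\end{corollary}

\begin{proof}
Choose $K$ and $x$ as in the proof of Theorem \ref{main}, and let $z$ be given by Lemma \ref{key}. Opial's condition, applied to the sequences from that lemma, shows that every $y\in K$ equals $z$. Hence $K=\{x\}$, and $x$ is the only weak cluster point of its orbit.

Assume now the locally uniform Opial condition. Let $(x_{n})$ be weakly null with $\Vert x_{n}\Vert \rightarrow 1$, and take $\delta $ corresponding to $c=1/2$. Then $\liminf_{n}\Vert x_{n}-x_{m}\Vert \geq 1+\delta $ for all large $m$. Thus $X$ has GGLD.
\end{proof}

Let $\nu $ be a norm on $\mathbb{R}^{2}$ which is nondecreasing in each variable on the positive quadrant. Denote by $X\oplus _{\nu }Y$ the direct sum with the norm $\nu (\Vert x\Vert ,\Vert y\Vert )$. Permanence properties of GGLD were studied in \cite{SiSm}, and we check the simple one needed here.

\begin{corollary}
If $X$ and $Y$ have GGLD, then every continuous self-mapping of asymptotically nonexpansive type of a nonempty weakly compact convex subset of $X\oplus _{\nu }Y$ has a fixed point.
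\end{corollary}

\begin{proof}
Let $((x_{n},y_{n}))$ be a weakly null sequence whose norms tend to $1$. After passing to a subsequence, we may assume that $\Vert x_{n}\Vert \rightarrow a$, $\Vert y_{n}\Vert \rightarrow b$, and that the limits
\begin{equation*}
a^{\prime }=\lim_{m}\lim_{n}\Vert x_{m}-x_{n}\Vert ,\qquad b^{\prime }=\lim_{m}\lim_{n}\Vert y_{m}-y_{n}\Vert
\end{equation*}
exist. By GGLD there is $\lambda >1$ with $a^{\prime }\geq \lambda a$ and $b^{\prime }\geq \lambda b$. Hence $\nu (a^{\prime },b^{\prime })\geq \lambda \nu (a,b)=\lambda $, so $X\oplus _{\nu }Y$ has GGLD.
\end{proof}

For a concrete example, let $Y=(\bigoplus_{n}\ell _{1}^{n})_{\ell _{2}}$ and $X=Y\oplus _{\infty }Y$. Then $\WCS(X)=\WCS(Y)=\sqrt{2}$. Since $X$ contains every $\ell _{1}^{n}$, it is not superreflexive and lacks uniform normal structure. Let $e_{0},e_{1},\dots $ be unit vectors from distinct summands of $Y$. The vectors $(e_{0},e_{n})$ are $\sqrt{2}$-separated and their convex hull lies in the unit sphere. So $X$ is not nearly uniformly convex and does not satisfy the hypothesis of \cite{DeZhCu}. Finally, Opial's condition fails because $\Vert (e_{0},e_{n})\Vert =\Vert (0,e_{n})\Vert $.

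\section{Common fixed points}

A semigroup $S$ is left reversible if $aS\cap bS\neq \emptyset $ for all $a,b\in S$. Commutative semigroups and groups are examples. If $c\in aS\cap bS$, then $cS\subset aS\cap bS$. The sets $aS$ therefore form a base of a filter, which we denote by $\mathcal{F}$. For $s\in S$ and $A\in \mathcal{F}$,
\begin{equation}
sA\in \mathcal{F}\quad \text{and}\quad \{t\in S:st\in A\}\in \mathcal{F}.  \label{filter}
\end{equation}
Indeed, let $aS\subset A$. The first set contains $saS$. The second contains $bS$, where $b$ is chosen so that $sb\in aS$.

Let $\{T_{s}:s\in S\}$ be self-mappings of $C$ with $T_{st}=T_{s}T_{t}$. We say that this action is of asymptotically nonexpansive type if, for every $x\in C$, the numbers
\begin{equation*}
\varepsilon _{s}(x)=\sup_{y\in C}\left( \Vert T_{s}x-T_{s}y\Vert -\Vert x-y\Vert \right)
\end{equation*}
tend to $0$ along $\mathcal{F}$. For the additive semigroup of positive integers we recover the earlier definition. Property $(\omega )$ is defined as before, using the weak cluster points of $(T_{s}x)$ along $\mathcal{F}$. Put
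\begin{equation*}
L=\{x\in C:\lim_{\mathcal{F}}\Vert T_{s}x-x\Vert =0\}.
\end{equation*}

\begin{lemma}
\label{semi}Suppose that $X$ has GGLD and that the action is of asymptotically nonexpansive type. Then every subset of $C$ with property $(\omega )$ meets $L$.
\end{lemma}

\begin{proof}
Take a minimal set $K$ with property $(\omega )$ inside the given one. Fix $x\in K$ and put $\rho (y)=\limsup_{\mathcal{F}}\Vert T_{t}x-y\Vert $. For $s\in S$, $y\in C$ and $A\in \mathcal{F}$, the first part of (\ref{filter}) gives
\begin{equation*}
\rho (T_{s}y)\leq \sup_{t\in A}\Vert T_{s}T_{t}x-T_{s}y\Vert \leq \sup_{t\in A}\Vert T_{t}x-y\Vert +\varepsilon _{s}(y).
\end{equation*}
Hence $\limsup_{\mathcal{F}}\rho (T_{s}y)\leq \rho (y)$. As in Lemma \ref{min}, every nonempty sublevel set of $\rho $ in $K$ has property $(\omega )$. Thus $\rho $ has the constant value $r=\rho (x)$ on $K$. Taking $y=x$, we see that the family $(T_{s}x)_{s\in S}$ satisfies (\ref{self}). By Lemma \ref{key}, $r=0$, so $x\in L$.
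\end{proof}

A set $F\subset C$ is a nonexpansive retract of $C$ if there is a nonexpansive mapping $R:C\rightarrow F$ which is the identity on $F$. To construct one we follow Bruck \cite{Br}. His method was adapted to asymptotically nonexpansive mappings and their commuting families by Dom\'{\i}nguez Benavides and Lorenzo Ram\'{\i}rez \cite{DoLo}.

\begin{theorem}
\label{retract}Let $C$ be a nonempty weakly compact convex subset of a Banach space with GGLD. For every action of asymptotically nonexpansive type of a left reversible semigroup on $C$, the set $L$ is a nonempty nonexpansive retract of $C$. If all the mappings $T_{s}$ are continuous, then $L$ is the set of their common fixed points.
\end{theorem}

\begin{proof}
By Lemma \ref{semi}, $L\neq \emptyset $. Let $\mathcal{M}$ be the set of nonexpansive self-mappings of $C$ which fix every point of $L$. It contains the identity, is convex and is closed under composition. By Tychonoff's theorem and weak lower semicontinuity of the norm, it is compact in the topology of pointwise weak convergence. For an ultrafilter $p\supset \mathcal{F}$, let $T_{p}x$ be the weak limit of $(T_{s}x)$ along $p$. Then
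\begin{equation*}
\Vert T_{p}x-T_{p}y\Vert \leq \lim_{s\rightarrow p}\Vert T_{s}x-T_{s}y\Vert \leq \Vert x-y\Vert ,
\end{equation*}
and $T_{p}$ fixes the points of $L$. Hence $T_{p}\in \mathcal{M}$.

For $U\in \mathcal{M}$, consider the compact set
\begin{equation*}
\mathcal{M}(U)=\{V\in \mathcal{M}:\Vert Vx-Vy\Vert \leq \Vert Ux-Uy\Vert \text{ for all }x,y\in C\}.
\end{equation*}
We have $U\in \mathcal{M}(U)$, and $\mathcal{M}(V)\subset \mathcal{M}(U)$ whenever $V\in \mathcal{M}(U)$. Compactness and Zorn's lemma give $R\in \mathcal{M}$ such that $\mathcal{M}(R)$ is minimal among these sets. For every $U\in \mathcal{M}$ we have $UR\in \mathcal{M}(R)$, so $\mathcal{M}(UR)=\mathcal{M}(R)$. In particular,
\begin{equation}
\Vert Rx-Ry\Vert \leq \Vert URx-URy\Vert \qquad (x,y\in C).  \label{bruck}
\end{equation}
Fix $x\in C$. The set $\{URx:U\in \mathcal{M}\}$ is nonempty, convex and weakly compact. It has property $(\omega )$, because $T_{p}U\in \mathcal{M}$ for all $p$ and $U$ as above. By Lemma \ref{semi}, there are $U\in \mathcal{M}$ and $y\in L$ with $URx=y$. Since also $URy=y$, inequality (\ref{bruck}) gives $Rx=Ry=y$. Thus $R$ is a nonexpansive retraction of $C$ onto $L$.

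Every common fixed point belongs to $L$. Conversely, let $x\in L$ and let $T_{s}$ be continuous. By the second part of (\ref{filter}), $T_{st}x\rightarrow x$ as $t$ runs along $\mathcal{F}$. On the other hand, $T_{st}x=T_{s}T_{t}x\rightarrow T_{s}x$. Hence $T_{s}x=x$.
\end{proof}

For nonexpansive actions, common fixed points exist already under normal structure, by a theorem of Lim \cite{Lim}. In the next result the asymptotic condition is imposed on each mapping separately, and nothing is assumed about their products.

\begin{theorem}
Let $C$ be a nonempty weakly compact convex subset of a Banach space with GGLD. Let $\mathcal{T}$ be a commuting family of continuous self-mappings of $C$, each of asymptotically nonexpansive type. Then the set of common fixed points of $\mathcal{T}$ is a nonempty nonexpansive retract of $C$.
\end{theorem}

\begin{proof}
For a finite set $J\subset \mathcal{T}$, let $F_{J}$ be the set of its common fixed points. We show by induction on the size of $J$ that there is a nonexpansive retraction $R_{J}$ of $C$ onto $F_{J}$. For $J=\emptyset $, take the identity.

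Suppose that $R_{J}$ is given and $T\in \mathcal{T}$. Commutativity gives $T(F_{J})\subset F_{J}$, and hence $(TR_{J})^{n}=T^{n}R_{J}$. Therefore
\begin{equation*}
\Vert (TR_{J})^{n}x-(TR_{J})^{n}y\Vert \leq \Vert x-y\Vert +\varepsilon _{n}(R_{J}x),
\end{equation*}
where $\varepsilon _{n}$ refers to $T$. So $TR_{J}$ is continuous and of asymptotically nonexpansive type. Its range lies in $F_{J}$, where it agrees with $T$. It follows that $\Fix(TR_{J})=F_{J\cup \{T\}}$. Theorem \ref{retract}, applied to the iterates of $TR_{J}$, completes the induction.

Let $S$ be the semigroup generated by the retractions $R_{J}$. Given $a,b\in S$, write them as products of generators, and let $J$ be the union of the index sets which occur. Then $aR_{J}=R_{J}=bR_{J}$, so $S$ is left reversible. Its elements are nonexpansive, and its set of common fixed points is $\bigcap_{J}F_{J}$. The result now follows from Theorem \ref{retract}.
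\end{proof}

Our last theorem shows that weak uniform normal structure is exactly what is needed for the convergence of an orbit to survive small changes of the norm.

\begin{theorem}
\label{converse}For a Banach space $X$ the following are equivalent.

\begin{enumerate}
\item[(i)] $\WCS(X)>1$.

\item[(ii)] There is $\lambda >1$ with the following property. Whenever $|\cdot |$ is a norm with $\lambda ^{-1}\Vert \cdot \Vert \leq |\cdot |\leq \Vert \cdot \Vert $, every action of a commutative semigroup on a nonempty weakly compact convex subset of $X$ which is of asymptotically nonexpansive type for $|\cdot |$ has an orbit converging in norm along $\mathcal{F}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and take $1<\lambda <\WCS(X)$. Let $|\cdot |$ be as in (ii), and let $(x_{n})$ be weakly null with $|x_{n}|\rightarrow 1$. Along a subsequence, $\Vert x_{n}\Vert $ tends to a number at least $1$. Hence $D[(x_{n})]$, computed in $|\cdot |$, is at least $\WCS(X)/\lambda >1$. Thus $(X,|\cdot |)$ has GGLD, and Lemma \ref{semi} gives (ii).

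Suppose now that $\WCS(X)=1$, and let $\lambda >1$. Choose a weakly null sequence of unit vectors $(u_{n})$ with $D[(u_{n})]<\lambda $, and norm-one functionals $g_{n}\in X^{\ast }$ with $g_{n}(u_{n})=1$. Let $Y$ be the closed linear span of $(u_{n})$. Since $Y$ is separable, we may pass to a subsequence so that $(g_{n})$ converges pointwise on $Y$ to some $g\in Y^{\ast }$. Take $w\in Y$ with $g(w)=1$ if $g\neq 0$, and $w=0$ otherwise. Put $x_{n}=u_{n}-g(u_{n})w$. Then $g(x_{n})=0$ and $\Vert x_{n}-u_{n}\Vert \rightarrow 0$.

Consequently $g_{n}(x_{n})\rightarrow 1$, while $g_{n}(x_{m})\rightarrow 0$ when either index tends to infinity and the other is fixed. After passing to a further subsequence, we have
\begin{equation}
|g_{n}(x_{n})|>\tfrac{1}{2},\quad |g_{n}(x_{m})|\leq 2^{-\max \{m,n\}},\quad \Vert x_{m}-x_{n}\Vert \leq \lambda  \label{sub}
\end{equation}
for all distinct $m,n\geq 1$. Define
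\begin{equation*}
|x|=\max \{\lambda ^{-1}\Vert x\Vert ,\ \sup_{n}|g_{n}(x)|\}\qquad (x\in X).
\end{equation*}
This norm satisfies the inequalities in (ii). By (\ref{sub}) and the convergence $g_{n}(x_{n})\rightarrow 1$, there are $\delta _{n}\rightarrow 0$ such that
\begin{equation}
\tfrac{1}{4}\leq |x_{n}-x_{k}|\leq 1+\delta _{n}\quad \text{for }k>n.  \label{sep}
\end{equation}
The closed convex hull $C$ of the weakly null sequence $(x_{n})$ is weakly compact, by Krein's theorem. Since $g$ vanishes on $C$,
\begin{equation}
\liminf_{k\rightarrow \infty }|x_{k}-x|\geq \lim_{k\rightarrow \infty }|g_{k}(x_{k})-g_{k}(x)|=1\quad \text{for }x\in C.  \label{far}
\end{equation}

Let $S$ be the set of positive integers with the operation $\max $. Then $\mathcal{F}$ is the filter of cofinite sets. Put $T_{n}x_{k}=x_{\max \{n,k\}}$, and $T_{n}x=x_{n}$ for all other $x\in C$. This defines an action of $S$. Fix $x\in C$. For all large $n$ we have $T_{n}x=x_{n}$. Moreover, $T_{n}y=x_{n}$ unless $y=x_{k}$ with $k>n$, in which case $T_{n}y=y$. So, in the norm $|\cdot |$ and for large $n$,
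\begin{equation*}
\varepsilon _{n}(x)\leq \max \{0,\ 1+\delta _{n}-\inf_{k>n}|x_{k}-x|\}.
\end{equation*}
The right-hand side tends to $0$ by (\ref{far}), and the action is of asymptotically nonexpansive type. Every orbit eventually coincides with $(x_{n})$, which diverges in norm by (\ref{sep}). Hence (ii) fails.
\end{proof}

\begin{remark}
The mappings constructed in the last proof are discontinuous. Thus Theorem \ref{converse} shows that the geometric hypothesis is sharp for Lemma \ref{semi}, up to arbitrarily small renormings. It does not assert that this hypothesis is necessary for a single continuous mapping. We do not know a geometric characterization of the spaces in which every continuous self-mapping of asymptotically nonexpansive type of a nonempty weakly compact convex set has a fixed point.
\end{remark}

\end{document}
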